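\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\om}{\cO(M)}
\newcommand{\okm}{\cO_k(M)}
\newcommand{\bkm}{\cB_k(M)}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator{\Map}{Map}
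\DeclareMathOperator{\Conf}{Conf}

\title{\textbf{A short proof of the characterization of\\ polynomial functors in manifold calculus}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Songhafouo Tsopm\'en\'e and Stanley, extending work of Weiss and Pryor, characterized the good polynomial cofunctors of degree $\leq k$ from the open subsets of a manifold to a simplicial model category. They are the homotopy right Kan extensions of isotopy cofunctors defined on disjoint unions of at most $k$ balls from a given basis. We give a short proof of this theorem. A formal lemma reduces all the required properties of the Kan extension to evident properties of configuration spaces, and a Lebesgue number argument gives the converse. The proof uses no cosimplicial resolution, no comparison of bases, no embedding spaces and no handle decompositions.
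\end{abstract}

\tableofcontents

\section{Introduction}

Fix a smooth manifold $M$, and write $\om$ for the set of its open subsets, ordered by inclusion. The manifold calculus of Goodwillie and Weiss approximates cofunctors (that is, contravariant functors) on $\om$ by polynomial ones. It rests on a theorem of Weiss \cite[Theorems 4.1, 5.1]{wei99}: a good space-valued cofunctor is polynomial of degree $\leq k$ exactly when it can be recovered from its values on disjoint unions of at most $k$ balls. Pryor \cite[Theorem 6.12]{pry15} showed that the balls may be drawn from a basis of the topology. Songhafouo Tsopm\'en\'e and Stanley \cite[Theorem 1.1]{sts} then allowed values in any simplicial model category. This paper gives a short proof of their theorem, whose terms are defined in Section~\ref{sec:notation}.

\begin{thm}\label{thm:main}
Let $\cB$ be a good basis of $M$, let $k\geq 0$, and let $\cM$ be a simplicial model category. For an objectwise fibrant cofunctor $F\colon\om\lra\cM$ the following are equivalent.
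\begin{enumerate}
\item[(i)] $F$ is good and polynomial of degree $\leq k$.
\item[(ii)] $F|\bkm$ is an isotopy cofunctor, and for every $U\in\om$ the canonical map
\[
F(U)\lra (F|\bkm)^!(U)=\holim_{V\in\cB_k(U)}F(V)
\]
is a weak equivalence.
\end{enumerate}
\end{thm}

Objectwise fibrancy is part of the definition of ``good'' in \cite{sts}. It is left implicit there in (ii), where it cannot be omitted (see Remark~\ref{rmk:fibrant}).

The theorem has two halves. The first says that the Kan extension $E^!$ of an isotopy cofunctor $E$ on $\bkm$ is good and polynomial. The proofs in \cite{wei99,pry15,sts} resolve $E^!$ by a cosimplicial object, and analyze the posets of chains $V_0\subseteq\cdots\subseteq V_p$ for every $p$. They also need to show that $E^!$ does not change when the balls are required to be small.

The shortest earlier route that we know is Arakawa's \cite[Theorem 1.3]{ara24}, which is stated for the basis of all balls and allows values in any $\infty$-category with limits. It depends on the theorem of Ayala and Francis \cite[Proposition 2.19]{af15} that inverting isotopy equivalences turns the poset of unions of balls into an $\infty$-category built from embedding spaces. To prove that theorem one has to identify both the space of objects and the spaces of morphisms of the localization. See \cite{ksw24} for a version of it for bases, and \cite{acp26} for recent localization criteria.

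Our main observation is that only the space of objects, which is the case $p=0$, is needed. For a presheaf of spaces $X$ on $\bkm$, let $\Lambda(X)$ be its homotopy colimit over the isotopy equivalences alone. We show in a few lines that if $\Lambda$ inverts a map of presheaves, then so does $\Map(-,E)$ for every isotopy cofunctor $E$ (Lemma~\ref{lem:detect}). Each open set $U$ defines a presheaf $h_U$ with $\Map(h_U,E)\simeq E^!(U)$, and $\Lambda(h_U)$ is the space of configurations of at most $k$ points in $U$. So $E^!$ inherits goodness and polynomiality from configuration spaces, for every basis at once.

The second half says that a good polynomial cofunctor is determined by its values on unions of at most $k$ balls. Weiss proves this by induction on handles \cite[Theorem 5.1]{wei99}, and \cite{sts} refers to his argument. We instead cover a compact set by small closed pieces, and remove $k+1$ disjoint pieces at a time until what is left is small (Lemma~\ref{lem:local}). This step does not use isotopy invariance.

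Several ingredients are borrowed. The identification of the poset of isotopy equivalences with configuration spaces is due to Weiss \cite[Section 3]{wei99} and, for bases, to Pryor \cite{pry15}. We reprove it with a covering theorem, as in \cite{af15}. The pigeonhole argument and the notion of a $k$-cover also go back to Weiss. Descent for $k$-covers is known for isotopy invariant cofunctors \cite{wei99,bw13,ara24}, and the condition in Proposition~\ref{prop:descent}(ii) is the ``Weiss $k$-condition'' of \cite{ara24}. To our knowledge, the new points are the use of Lemmas~\ref{lem:detect} and~\ref{lem:local} in place of the arguments described above.

\medskip
\noindent\textbf{Outline of the paper}
\begin{itemize}
\item Section~\ref{sec:notation} contains the notation and definitions.
\item Section~\ref{sec:holim} reduces to the case of spaces and states the general facts of homotopy theory that we quote. None of them concerns manifolds.
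\item Section~\ref{sec:good} proves the first half, Theorem~\ref{thm:extension}.
\item Section~\ref{sec:poly} proves the second half, Proposition~\ref{prop:unique}, and then Theorem~\ref{thm:main}.
\end{itemize}

\section{Notation}\label{sec:notation}

Our terminology agrees with that of \cite{sts}.

\begin{itemize}
\item The manifold $M$ is Hausdorff, second countable, without boundary and of dimension $n$. The integer $k\geq0$ is fixed. A \emph{ball} is an open subset of $M$ diffeomorphic to $\R^n$.
\item $\cB$ is a \emph{good basis}, that is, a basis of the topology of $M$ that consists of balls.
\item For an open set $U$, the poset of its open subsets is $\cO(U)$. The full subposet of disjoint unions of at most $k$ balls is $\cO_k(U)$, and that of disjoint unions of at most $k$ members of $\cB$ is $\cB_k(U)$. Both contain $\emptyset$.
\item $\holim$ is the Bousfield--Kan homotopy limit \cite[Chapter 18]{hir03}. For a cofunctor $E$ on $\bkm$, the cofunctor $E^!$ on $\om$ is given by $E^!(U):=\holim_{V\in\cB_k(U)}E(V)$.
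\item The component at $U$ of a natural transformation $\eta$ is $\eta[U]$.
\item A poset $\cC$ is \emph{contractible} if its nerve $|\cC|$ is weakly contractible. This holds if $\cC$ has a least or a largest element, or is nonempty and directed upward or downward.
\end{itemize}

\begin{defn}\label{def:isotopy}
An inclusion $U\subseteq U'$ of open sets is an \emph{isotopy equivalence} if there is a homotopy $H_t\colon U\to U'$, $0\leq t\leq1$, through smooth embeddings, such that $H_0$ is the inclusion and $H_1$ is onto. A cofunctor from a subposet of $\om$ to $\cM$ is an \emph{isotopy cofunctor} if its values are fibrant and it takes isotopy equivalences to weak equivalences.
\end{defn}

\begin{defn}\label{def:poly}
Let $F\colon\om\lra\cM$ be a cofunctor.
\begin{enumerate}
\item[(i)] $F$ is \emph{exhaustive} if $F(\bigcup_iU_i)\to\holim_iF(U_i)$ is a weak equivalence for every sequence $U_0\subseteq U_1\subseteq\cdots$ of open sets. It is \emph{good} if it is an exhaustive isotopy cofunctor.
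\item[(ii)] $F$ is \emph{polynomial of degree $\leq k$} if, whenever $A_0,\dots,A_k$ are pairwise disjoint closed subsets of an open set $U$, the map
\[
F(U)\lra\holim_{\emptyset\neq S\subseteq\{0,\dots,k\}}F(U\setminus A_S),\qquad A_S:=\bigcup_{i\in S}A_i,
\]
is a weak equivalence.
\end{enumerate}
\end{defn}

\section{Homotopy limits and presheaves}\label{sec:holim}

This section removes the model category $\cM$ from the problem and records the standard results used later.

\subsection{Reduction to spaces}\label{subsec:reduction}

Let $Z\in\cM$ be cofibrant. The simplicial mapping space functor $\Map(Z,-)$ takes fibrant objects to Kan complexes. It preserves limits and cotensors, so it commutes with $\holim$ up to natural isomorphism. A homotopy limit of fibrant objects is fibrant \cite[Theorem 18.5.2]{hir03}. Finally, a map between fibrant objects is a weak equivalence if and only if $\Map(Z,-)$ takes it to a weak equivalence for every cofibrant $Z$ \cite[Sections 9.3, 9.7]{hir03}.

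Hence an objectwise fibrant cofunctor $F$ has one of the properties in Definitions~\ref{def:isotopy} and~\ref{def:poly}, or satisfies condition (ii) of Theorem~\ref{thm:main}, if and only if every $\Map(Z,F(-))$ does. Also, if $E$ is objectwise fibrant then so is $E^!$, and $\Map(Z,E^!)\cong\Map(Z,E)^!$. It is therefore enough to prove Theorems~\ref{thm:main} and~\ref{thm:extension} for cofunctors with values in Kan complexes.

In all proofs below, cofunctors take values in the $\infty$-category $\cS$ of spaces. Homotopy limits and colimits compute the limits and colimits of $\cS$ \cite[Theorem 4.2.4.1]{htt}. A topological space stands for its singular complex, and ``equivalence'' means weak equivalence.

\subsection{Standard results}

We use freely that homotopy limits commute with each other, as do homotopy colimits. We also use \emph{cofinality} \cite[Theorem 19.6.7]{hir03}. Let $\theta\colon\cC\to\cD$ be a map of posets such that $\{c: d\leq\theta(c)\}$ is contractible for each $d\in\cD$. Then $\holim_{\cD}F\to\holim_{\cC}F\theta$ is an equivalence for every cofunctor $F$ on $\cD$. In particular, if $\cD$ has a largest element $d$, then $F(d)\to\holim_{\cD}F$ is an equivalence.

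For a poset $\cC$, let $\cP(\cC)$ be the $\infty$-category of presheaves on $\cC$, that is, of cofunctors $\cC\to\cS$. Its colimits and equivalences are objectwise. The presheaf represented by $c$ is written $h_c$. The first result below is the existence of Bousfield localizations.

\begin{thm}[{\cite[Propositions 5.5.4.15, 5.5.4.20]{htt}}]\label{thm:loc}
Let $\cW$ be a set of morphisms of $\cC$, and call a presheaf \emph{local} if it takes them to equivalences. There are a functor $L\colon\cP(\cC)\to\cP(\cC)$ and a natural map $X\to LX$ with the following properties.
\begin{enumerate}
\item[(a)] $LX$ is local, and $\Map(LX,E)\to\Map(X,E)$ is an equivalence for every local $E$.
\item[(b)] If a colimit preserving functor $\cP(\cC)\to\cS$ inverts $h_c\to h_{c'}$ for every $c\to c'$ in $\cW$, then it inverts $X\to LX$ for every $X$.
\end{enumerate}
\end{thm}

The second is the lemma behind Quillen's Theorem B.

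\begin{thm}[{\cite[\S1]{qui73}, \cite[Lemma IV.5.7]{gj99}}]\label{thm:quillen}
If $X\in\cP(\cC)$ takes every morphism of $\cC$ to an equivalence, then the natural map from $X(c)$ to the homotopy fiber of $\hocolim X\to|\cC|$ over $c$ is an equivalence for every $c\in\cC$.
\end{thm}

The third is a form of the Seifert--van Kampen theorem.

\begin{thm}[{\cite[Theorem A.3.1]{ha}}]\label{thm:cover}
Let $T$ be a topological space, and let $c\mapsto T_c$ be an order preserving map from $\cC$ to the open subsets of $T$. If the poset $\{c:x\in T_c\}$ is contractible for each $x\in T$, then $\hocolim_c T_c\to T$ is an equivalence.
\end{thm}

\section{Configuration spaces and good cofunctors}\label{sec:good}

This section establishes the following result. Its proof comes in Subsection~\ref{subsec:extension}, after three lemmas.

\begin{thm}\label{thm:extension}
If $E\colon\bkm\lra\cM$ is an isotopy cofunctor, then $E^!$ is good and polynomial of degree $\leq k$.
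\end{thm}

\subsection{Isotopy equivalences and configuration spaces}

We start with a familiar fact.

\begin{lem}\label{lem:balls}
An inclusion $V\subseteq V'$ in $\okm$ is an isotopy equivalence if and only if it is bijective on components.
\end{lem}

\begin{proof}
An isotopy equivalence is homotopic to a homeomorphism, so it is bijective on components. For the converse we may treat one component at a time. In suitable coordinates the inclusion is then a smooth embedding $e\colon\R^n\to\R^n$ with $e(0)=0$. Put $H_t(x):=e((1-t)x)/(1-t)$ for $t<1$, and let $H_1$ be the derivative of $e$ at $0$. This is an isotopy from $e$ to a linear isomorphism.
\end{proof}

Let $\cI(U)$ be the poset that has the same objects as $\cB_k(U)$, and only the isotopy equivalences as morphisms. Let
\[
C(U):=\coprod_{j=0}^k\Conf_j(U),
\]
where $\Conf_j(U)$ is the space of $j$-element subsets of $U$. If $U\subseteq U'$, then $C(U)$ is open in $C(U')$.

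\begin{lem}\label{lem:conf}
\begin{enumerate}
\item[(i)] If $U\subseteq U'$ is an isotopy equivalence, then $C(U)\to C(U')$ is an equivalence.
\item[(ii)] There is an equivalence $|\cI(U)|\simeq C(U)$, natural in $U\in\om$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Applying $H_t$ to configurations gives a homotopy from $C(U)\to C(U')$ to a homeomorphism.

(ii) For $V\in\cI(U)$, let $T_V\subseteq C(U)$ consist of the configurations in $V$ that have exactly one point in each component of $V$. This set is open. It is homeomorphic to the product of the components of $V$, hence contractible. A morphism $V\to V'$ of $\cI(U)$ gives $T_V\subseteq T_{V'}$. We obtain maps
\[
|\cI(U)|\longleftarrow\hocolim_{V\in\cI(U)}T_V\lra C(U),
\]
natural in $U$, and the first is an equivalence.

Fix $x\in C(U)$. The poset $\{V\in\cI(U):x\in T_V\}$ is nonempty, because the points of $x$ have disjoint neighborhoods in $U$ that belong to $\cB$. It is also directed downward. Indeed, given two members $V$ and $V'$, choose such neighborhoods inside $V\cap V'$. Their union is a member whose inclusions into $V$ and $V'$ are bijective on components. By Theorem~\ref{thm:cover}, the second map is an equivalence too.
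\end{proof}

\subsection{The functor $\Lambda$}

Write $\cP:=\cP(\bkm)$. For any $U\in\om$, define $h_U\in\cP$ by letting $h_U(V)$ be a point if $V\subseteq U$, and empty otherwise. For $U\in\bkm$ this is the representable presheaf.

The natural map $\hocolim_{V\in\cB_k(U)}h_V\to h_U$ is an equivalence. Indeed, the value of its source at $W$ is the nerve of $\{V\in\cB_k(U):W\subseteq V\}$. This poset has least element $W$ if $W\subseteq U$, and is empty otherwise. The Yoneda lemma therefore gives
\begin{equation}\label{eq:yoneda}
\Map(h_U,E)\simeq E^!(U),
\end{equation}
naturally in $U\in\om$, for every $E\in\cP$.

Now define a functor
\[
\Lambda\colon\cP\lra\cS,\qquad\Lambda(X):=\hocolim_{V\in\cI(M)^{\mathrm{op}}}X(V).
\]
It preserves colimits. The homotopy colimit $\Lambda(h_U)$ is the nerve of $\cI(U)$, so Lemma~\ref{lem:conf}(ii) gives
\begin{equation}\label{eq:lambda}
\Lambda(h_U)\simeq C(U),
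\end{equation}
again naturally in $U\in\om$. The next lemma is the key step of the paper.

\begin{lem}\label{lem:detect}
Let $f\colon X\to Y$ be a map in $\cP$ such that $\Lambda(f)$ is an equivalence. Then $\Map(Y,E)\to\Map(X,E)$ is an equivalence for every isotopy cofunctor $E\in\cP$.
\end{lem}

\begin{proof}
Apply Theorem~\ref{thm:loc} with $\cW$ the set of isotopy equivalences in $\bkm$. The local presheaves are then the isotopy cofunctors. By \eqref{eq:lambda} and Lemma~\ref{lem:conf}(i), $\Lambda$ inverts $h_V\to h_{V'}$ for every $V\to V'$ in $\cW$. So it inverts $X\to LX$ and $Y\to LY$, and it follows that
\[
\Lambda(Lf)\colon\Lambda(LX)\lra\Lambda(LY)
\]
is an equivalence. This is a map of spaces over $|\cI(M)|$.

The presheaves $LX$ and $LY$ take every morphism of $\cI(M)$ to an equivalence. By Theorem~\ref{thm:quillen}, the map that $\Lambda(Lf)$ induces on homotopy fibers over $V$ is $LX(V)\to LY(V)$, which is therefore an equivalence. Every object $V$ of $\bkm$ is an object of $\cI(M)$, so $Lf$ is an equivalence. Theorem~\ref{thm:loc}(a) identifies $\Map(f,E)$ with $\Map(Lf,E)$, and the lemma follows.
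\end{proof}

\subsection{The cofunctor $E^!$}\label{subsec:extension}

\begin{prop}\label{prop:descent}
Let $E\in\cP$ be an isotopy cofunctor.
\begin{enumerate}
\item[(i)] $E^!$ takes isotopy equivalences to equivalences.
\item[(ii)] Let $c\mapsto U_c$ be an order preserving map from a poset $\cC$ to $\cO(U)$. Suppose that $\cC_x:=\{c:x\subseteq U_c\}$ is contractible for every subset $x\subseteq U$ with at most $k$ points. Then $E^!(U)\to\holim_cE^!(U_c)$ is an equivalence.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{eq:yoneda}, the maps in question are obtained by applying $\Map(-,E)$ to
\[
h_U\lra h_{U'}\qquad\text{and}\qquad\hocolim_c h_{U_c}\lra h_U,
\]
where in the first case $U\subseteq U'$ is an isotopy equivalence. By \eqref{eq:lambda}, the functor $\Lambda$ takes these maps to
\[
C(U)\lra C(U')\qquad\text{and}\qquad\hocolim_c C(U_c)\lra C(U).
\]
The first is an equivalence by Lemma~\ref{lem:conf}(i), and the second by Theorem~\ref{thm:cover}. Now apply Lemma~\ref{lem:detect}.
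\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extension}]
By Subsection~\ref{subsec:reduction} we may assume $E\in\cP$. Part (i) of Proposition~\ref{prop:descent} shows that $E^!$ is an isotopy cofunctor. We apply part (ii) twice.

For an increasing sequence $U_0\subseteq U_1\subseteq\cdots$ with union $U$, the poset $\cC_x$ is nonempty, since $x$ is finite, and it is totally ordered. So $E^!$ is exhaustive.

Next take the family $S\mapsto U\setminus A_S$ of Definition~\ref{def:poly}(ii), with the nonempty sets $S$ ordered by reverse inclusion. A set $x$ of at most $k$ points misses at least one of the $k+1$ disjoint sets $A_i$. Hence $\{i:x\cap A_i=\emptyset\}$ is nonempty, and it is the least element of $\cC_x$. So $E^!$ is polynomial of degree $\leq k$.
\end{proof}

\section{Polynomial cofunctors}\label{sec:poly}

It remains to show that polynomial cofunctors are determined by their values on $\okm$. We prove this in Proposition~\ref{prop:unique}, after two lemmas, and then deduce Theorem~\ref{thm:main}. As before, cofunctors take values in spaces.

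\begin{defn}
A \emph{$k$-cover} of $U$ is a family $\cK\subseteq\cO(U)$ such that every subset of $U$ with at most $k$ points lies in a member of $\cK$. In particular $\cK$ is nonempty.
\end{defn}

\begin{lem}\label{lem:local}
Let $\eta\colon F\to G$ be a map between exhaustive cofunctors on $\cO(U)$ that are polynomial of degree $\leq k$, and let $\cK$ be a $k$-cover of $U$. Suppose that $\eta[W]$ is an equivalence for every open set $W$ contained in a member of $\cK$. Then $\eta[U]$ is an equivalence.
\end{lem}

\begin{proof}
The set $U$ is the union of an increasing sequence of open sets with compact closure in $U$. Since $F$ and $G$ are exhaustive, it suffices to fix a compact set $K\subseteq U$ and to show that $\eta[W]$ is an equivalence for every open set $W\subseteq K$.

Choose a metric on $M$, and give $K^k$ the maximum metric. The open sets $V^k$, for $V\in\cK$, cover $K^k$. Let $\varepsilon>0$ be a Lebesgue number of this cover. Then any union of at most $k$ subsets of $K$ of diameter $<\varepsilon$ lies in a member of $\cK$.

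Cover $K$ by finitely many closed subsets of diameter $<\varepsilon/3$, which we call \emph{pieces}. We argue by induction on the number of pieces that meet $W$. Among these pieces, choose a maximal pairwise disjoint family $\cD$.

Suppose that $\cD$ has at most $k$ members. For $D\in\cD$, the union of all pieces that meet $D$ has diameter $<\varepsilon$. By maximality these unions cover $W$. So $W$ lies in a member of $\cK$, and $\eta[W]$ is an equivalence by hypothesis.

Otherwise $\cD$ has distinct members $D_0,\dots,D_k$. The sets $A_i:=D_i\cap W$ are pairwise disjoint and closed in $W$. For $S\neq\emptyset$, the open set $W\setminus A_S$ meets fewer pieces than $W$ does, so $\eta[W\setminus A_S]$ is an equivalence by induction. Since $F$ and $G$ are polynomial of degree $\leq k$, the map $\eta[W]$ is an equivalence.
\end{proof}

\begin{lem}\label{lem:cech}
Let $F$ be exhaustive and polynomial of degree $\leq k$, and let $\cK$ be a $k$-cover of $U$ that is closed under pairwise intersections. Then $F(U)\to\holim_{V\in\cK}F(V)$ is an equivalence.
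\end{lem}

\begin{proof}
For $W\in\cO(U)$ put $G(W):=\holim_{V\in\cK}F(V\cap W)$. Each cofunctor $W\mapsto F(V\cap W)$ is exhaustive and polynomial of degree $\leq k$, hence so is $G$. Restriction defines $\eta\colon F\to G$, and $\eta[U]$ is the map in the statement. By Lemma~\ref{lem:local}, we need only show that $\eta[W]$ is an equivalence when $W\subseteq V_0$ for some $V_0\in\cK$.

Let $\cK_0:=\{V\in\cK:V\subseteq V_0\}$, and define $\theta\colon\cK\to\cK_0$ by $\theta(V):=V\cap V_0$. Since $\theta(V)\cap W=V\cap W$, the map $\eta[W]$ factors as
\[
F(W)\lra\holim_{V\in\cK_0}F(V\cap W)\xrightarrow{\ \theta^*\ }\holim_{V\in\cK}F(V\cap W).
\]
The first map is an equivalence because $V_0$ is the largest element of $\cK_0$. The second is an equivalence by cofinality, because for $V'\in\cK_0$ the poset $\{V\in\cK:V'\subseteq\theta(V)\}$ has least element $V'$.
\end{proof}

\begin{prop}\label{prop:unique}
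Let $\eta\colon F\to G$ be a map between exhaustive cofunctors on $\om$ that are polynomial of degree $\leq k$. If $\eta[U]$ is an equivalence for all $U\in\okm$, then it is an equivalence for all $U\in\om$.
\end{prop}

\begin{proof}
We enlarge the class of sets $U$ in three steps.

\emph{Step 1: $U$ is a finite disjoint union of balls.} Use induction on the number of components. If there are at most $k$, the hypothesis applies. Otherwise let $A_0,\dots,A_k$ be distinct components. Each $U\setminus A_S$ with $S\neq\emptyset$ has fewer components, so $\eta[U]$ is an equivalence by polynomiality.

\emph{Step 2: $U$ is an open subset of some $V\in\okm$.} Identify $V$ with a disjoint union of copies of $\R^n$. Call a product of $n$ open intervals in one of these copies a \emph{box}. The finite disjoint unions of boxes contained in $U$ form a $k$-cover of $U$. It is closed under pairwise intersections, since two boxes intersect in a box or not at all. By Step~1, $\eta$ is an equivalence on each of its members. Lemma~\ref{lem:cech}, applied to $F$ and to $G$, shows that $\eta[U]$ is an equivalence.

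\emph{Step 3: $U$ is arbitrary.} By Step~2, Lemma~\ref{lem:local} applies to the $k$-cover $\cO_k(U)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Subsection~\ref{subsec:reduction} we may assume that $F$ takes values in spaces. Put $E:=F|\bkm$, and let $\eta\colon F\to E^!$ be the canonical map. Under either (i) or (ii), $E$ is an isotopy cofunctor. So $E^!$ is good and polynomial of degree $\leq k$ by Theorem~\ref{thm:extension}.

If (ii) holds, then $\eta$ is an objectwise equivalence, and $F$ has these two properties as well.

Suppose that (i) holds. For $V\in\bkm$ the map $\eta[V]$ is an equivalence, because $V$ is the largest element of $\cB_k(V)$. Given $U\in\okm$, choose a member of $\cB$ inside each component of $U$, and let $V\in\bkm$ be their union. By Lemma~\ref{lem:balls}, $V\subseteq U$ is an isotopy equivalence. Both $F$ and $E^!$ invert it, so $\eta[U]$ is an equivalence. Proposition~\ref{prop:unique} now gives (ii).
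\end{proof}

\begin{rmk}\label{rmk:fibrant}
Condition (ii) alone does not force $F$ to be objectwise fibrant. For example, take $k=0$ and $M\neq\emptyset$, and let $F$ be the cofunctor to simplicial sets with $F(\emptyset)=\Delta^0$ that is constant at $\Delta^1$ on nonempty open sets. For an arbitrary $F$ satisfying (ii), Theorem~\ref{thm:extension} still shows that $F$ is weakly equivalent to the good polynomial cofunctor $(F|\bkm)^!$.
\end{rmk}

\begin{rmk}
In \cite{wei99}, an isotopy equivalence is an inclusion that has an inverse embedding up to smooth isotopy. The notion enters our proof only through Lemmas~\ref{lem:balls} and~\ref{lem:conf}(i), and both hold for that definition too. So Theorem~\ref{thm:main} is proved for either convention.
\end{rmk}

\end{document}
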